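\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{}

\newcommand{\PML}{\mathcal{PML}(\Sigma)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Large distance Heegaard splittings are generic]{A short proof that large distance Heegaard splittings are generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lustig and Moriah proved that Heegaard diagrams of large distance are generic among the diagrams without waves, with respect to the Lebesgue measure class on pairs of projective measured laminations. We give a short proof of their theorem. Their train track constructions are replaced by an observation about ideal triangles and by the intersection formula for Dehn twists.
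\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

In this paper we give a short proof of a theorem of Lustig and Moriah \cite{LM3}, which says that most Heegaard splittings of a given genus have large distance. A splitting with Heegaard surface $\Sigma$ can be described by two pants decompositions of $\Sigma$, one for each handlebody. The pairs in which neither decomposition has a wave with respect to the other form a set $SNOW(\Sigma)$. Those among them whose splitting has distance at least $n$ form the subset $SNOW_n(\Sigma)$. We regard both as subsets of $\PML^2$, where $\PML$ is the space of projective measured laminations. Sections \ref{prelims} and \ref{laminations} contain the details.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $\Sigma$ be a closed orientable surface of genus $g\geq 2$, and let $n\geq 1$. Then $SNOW_{n-1}(\Sigma)$ is dense in $\PML^2$, and the closure of $SNOW(\Sigma)\smallsetminus SNOW_{n-1}(\Sigma)$ has measure zero. In particular, $SNOW_{n-1}(\Sigma)$ is generic in $SNOW(\Sigma)$.}
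\medskip

The distance of a splitting was introduced by Hempel \cite{He}, who showed that it takes arbitrarily large values; see also \cite{AS}. Maher \cite{Mah} proved that it is large for the random splittings of Dunfield and Thurston \cite{DT}. In the theorem above, ``most'' has a different meaning, which involves no random walk.

\subsection{The notion of genericity}

The following definition is taken from \cite{LM2}.

\begin{definition}
Let $X$ be a topological space with a Borel measure, and let $A\subset Y\subset X$. Then $A$ is {\it generic in $Y$} if the closure of $A$ in $X$ has positive measure and the closure of $Y\smallsetminus A$ in $X$ has measure zero.
\end{definition}

For us $X$ is $\PML^2$ with its Lebesgue measure class. Since a splitting has many diagrams, one may prefer to select a single diagram for each splitting. Corollary \ref{splittings}, also due to Lustig and Moriah, says that large distance remains generic however the selection is made.

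\subsection{The method and its sources}

The only earlier proof that we know is the one in \cite{LM3}; we refer throughout to the arXiv version of that paper. It uses towers of derived train tracks, tight and transverse tracks, an inductive construction of special pants decompositions on a maximal track, and distance and measure estimates from \cite{LM1} and \cite{LM2}. None of this is needed here. Our proof has two steps.

\begin{enumerate}
\item If pairs in $SNOW(\Sigma)$ converge to two distinct minimal-maximal laminations, then their distance tends to infinity (Section \ref{transverse}). The point is that two sides of an ideal triangle have no common perpendicular.
\item The set $SNOW(\Sigma)$ is dense (Section \ref{density}). This follows from the growth of intersection numbers under Dehn twists.
\end{enumerate}

Several ideas are borrowed. Passing a limit lamination along a path in the curve complex is the argument of Kobayashi \cite{Ko} and Luo; see \cite[Theorem 2.7]{He}. The insight that the no wave condition forces all meridians to follow a lamination is due to Lustig and Moriah, who express it through $\Theta$-shaped pairs-of-pants on a train track (\cite[Section 4]{LM1}, \cite[Lemmas 3.9 and 5.5]{LM3}). Lemma \ref{long} is a limiting form of it, with a different proof. Dehn twists are used to produce diagrams without waves in \cite[Proposition 3.12]{LM1}, and Definition \ref{balanced} is a convenient special case of Kobayashi's ``full type'' condition (see \cite{Ko}, \cite{AS}). The train track method also gives an explicit criterion for distance at least $n$, which our compactness argument does not.

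\section{Preliminaries}\label{prelims}

Fix a hyperbolic metric on the closed orientable surface $\Sigma$ of genus $g\geq 2$. A {\it curve} is a simple closed geodesic. Thus any two curves intersect minimally, and we write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{definition}
(a) A {\it complete decomposing system} $\cD$ is a set of $3g-3$ disjoint curves. Cutting $\Sigma$ along $\cD$ yields compact three-holed spheres, the {\it pairs-of-pants of $\cD$}.

(b) A {\it wave} in a pair-of-pants $P$ is a simple arc which has both ends on one component of $\partial P$ and is not $\partial$-parallel. A curve, or a system of curves, {\it has a wave} with respect to $\cD$ if one of the arcs into which $\cD$ cuts it is a wave.

(c) $SNOW(\Sigma)$ is the set of pairs $(\cD,\cE)$ of complete decomposing systems, neither of which has a wave with respect to the other.
\end{definition}

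Let $V_\cD$ be the handlebody with boundary $\Sigma$ in which all curves of $\cD$ bound disks. A {\it meridian} of $V_\cD$ is any curve that bounds a disk in it.

\begin{definition}
The {\it distance} $d(V_\cD,V_\cE)$ is the least $r\geq 0$ for which there are curves $c^0,\dots,c^r$, consecutive ones being disjoint or equal, such that $c^0$ is a meridian of $V_\cD$ and $c^r$ is a meridian of $V_\cE$. We put
\[
SNOW_n(\Sigma)=\{(\cD,\cE)\in SNOW(\Sigma) : d(V_\cD,V_\cE)\geq n\}.
\]
\end{definition}

\begin{remark}\label{meridian}
A meridian of $V_\cD$ which does not belong to $\cD$ has a wave with respect to $\cD$. Indeed, it must cross $\cD$. Its disk can be made to meet the disks bounded by $\cD$ in arcs only, and an outermost arc cuts off a wave. See also \cite[Lemma 2.2]{MMS}.
\end{remark}

Let $T_a$ denote the Dehn twist along $a$. For all curves $a,b,c$ and all $k\geq 1$ one has \cite[Proposition 3.4]{FM}
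\begin{equation}\label{twist}
\bigl|\, i(T_a^k b,c)-k\, i(b,a)\, i(a,c)\,\bigr|\leq i(b,c).
\end{equation}

\section{Laminations}\label{laminations}

\subsection{Basics}

We list the standard facts that will be used. General references are \cite{CB}, \cite{FLP}, \cite{PH} and \cite{Th}.

\begin{fact}\label{hausdorff}
A {\it lamination} $\cL$ is a non-empty closed subset of $\Sigma$ which is a disjoint union of complete simple geodesics, its {\it leaves}. Its preimage in $\HH$ is denoted by $\wt\cL$. It is {\it minimal-maximal} if each leaf is dense in $\cL$ and each complementary region is an ideal triangle.

The space of laminations is compact in the Hausdorff metric, and $\cL_k\to\cL$ will always denote convergence in this metric. If $\cL_k\to\cL$, then each leaf of $\wt\cL$ is a limit of leaves $\ell_k$ of $\wt\cL_k$, and each geodesic at which such leaves accumulate is a leaf of $\wt\cL$.

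Two geodesics or geodesic segments {\it cross} if they meet transversely at a point interior to both. This is an open condition. Hence, if $\cL_k\to\cL$, a limit of segments $s_k$ that do not cross $\wt\cL_k$ does not cross $\wt\cL$.
\end{fact}

\begin{fact}\label{measured}
The space $\PML$ is a sphere of dimension $6g-7$, whose topology is given by the intersection numbers with curves, up to a common factor. A system of disjoint curves is a point of $\PML$, each curve having weight one. Write $|\lambda|$ for the support of $\lambda$.

(a) The intersection number extends continuously to measured laminations, and $i(\lambda,\lambda')=0$ if and only if $|\lambda|$ and $|\lambda'|$ do not cross.

(b) If $\lambda_k$ converges to $\lambda$ in $\PML$, then every Hausdorff accumulation point of the $|\lambda_k|$ contains $|\lambda|$.

(c) Every orbit of the mapping class group is dense in $\PML$ \cite[Expos\'e 6]{FLP}. In particular, curves are dense.

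(d) The Lebesgue measure class on $\PML$ is defined by the train track charts. Almost every point has minimal-maximal support. This is the usual dimension count (see \cite[\S 9.5]{Th} and \cite{PH}): a support with a non-triangular complementary region is carried by one of countably many non-maximal tracks, whose weight spaces have dimension less than $6g-6$, and any other support is connected and therefore minimal.
\end{fact}

\subsection{Minimal-maximal laminations}

\begin{lemma}\label{rigid}
Let $\cL$ be minimal-maximal.
\begin{enumerate}
\item[(a)] If $\cL'\neq\cL$ is a lamination, then every leaf of $\cL'$ crosses $\cL$.
\item[(b)] If $\lambda_k$ converges to $\lambda$ in $\PML$ and $|\lambda|=\cL$, then $|\lambda_k|\to\cL$.
\item[(c)] Let $\cL_k\to\cL$, and let $c_k$ be curves. Suppose that $\wt c_k$ contains a segment $s_k$ that does not cross $\wt\cL_k$, and that the length of $s_k$ tends to infinity. Then $c_k\to\cL$.
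\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interior of an ideal triangle contains no complete geodesic, so a leaf of $\cL'$ that does not cross $\cL$ is a leaf of $\cL$. If there is such a leaf, then $\cL'\supset\cL$ by minimality. But then no leaf of $\cL'$ crosses $\cL$, and so $\cL'=\cL$.

(b) Every accumulation point of the $|\lambda_k|$ contains $\cL$ by \ref{measured}(b), and hence equals $\cL$ by (a).

(c) Let $\cL'$ be the limit of a subsequence of the $c_k$. Move the midpoints of the $s_k$ into a fixed compact set by deck transformations. Along a further subsequence, the $s_k$ converge to a leaf of $\wt\cL'$ that does not cross $\wt\cL$. Hence $\cL'=\cL$ by (a).
\end{proof}

\begin{lemma}\label{full}
Let $G\subset\PML^2$ be the set of pairs $(\lambda,\lambda')$ such that both supports are minimal-maximal and $i(\lambda,\lambda')>0$. Then $G$ has full measure.
\end{lemma}

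\begin{proof}
Fix $\lambda$ with minimal-maximal support. If $i(\lambda,\lambda')=0$, then $|\lambda'|=|\lambda|$ by Lemma \ref{rigid}(a). In the chart of a train track carrying $|\lambda|$, the transverse measures on $|\lambda|$ form a convex set. This set contains no weighted curve, so it has empty interior and hence measure zero. Now apply \ref{measured}(d) and Fubini's theorem.
\end{proof}

\section{Transverse laminations}\label{transverse}

Throughout this section, $(\cD_k,\cE_k)$ is a sequence in $SNOW(\Sigma)$ with $\cD_k\to\cL$ and $\cE_k\to\cL'$, where $\cL$ and $\cL'$ are distinct minimal-maximal laminations.

\begin{lemma}\label{long}
If $\omega_k$ is a wave in a pair-of-pants $P_k$ of $\cD_k$, then the length of $\omega_k$ tends to infinity.
\end{lemma}

\begin{proof}
Suppose that the lengths are bounded along a subsequence. Lift $\omega_k$ to the closure $\wt P_k$ of a component of $\HH\smallsetminus\wt\cD_k$. This is a convex set, and it is the universal cover of $P_k$. As $\omega_k$ is not $\partial$-parallel, its lift joins two different boundary geodesics $\ell_k$ and $m_k$ of $\wt P_k$. We note that
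\begin{equation}\label{nocross}
\text{no leaf of $\wt\cE_k$ crosses both $\ell_k$ and $m_k$.}
\end{equation}
Indeed, such a leaf would meet $\wt P_k$ in a segment from $\ell_k$ to $m_k$. This segment would project to an arc of $\cE_k$ that is homotopic to $\omega_k$ in $(P_k,\partial P_k)$, and so $\cE_k$ would have a wave with respect to $\cD_k$.

Distinct lifts of closed geodesics are never asymptotic. So $\ell_k$ and $m_k$ have a common perpendicular $p_k\subset\wt P_k$, and it is no longer than $\omega_k$. After applying deck transformations and passing to a subsequence, $\ell_k$ and $m_k$ converge to leaves $\ell$ and $m$ of $\wt\cL$, and $p_k$ converges to a segment $p$ from $\ell$ to $m$ that does not cross $\wt\cL$.

If $p$ had positive length, it would be perpendicular to $\ell$ and $m$. Its interior would then lie in a complementary ideal triangle of $\wt\cL$, with $\ell$ and $m$ as two of the sides. This is impossible, since two sides of an ideal triangle are asymptotic. Thus $p$ is a point, and $\ell=m$.

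By Lemma \ref{rigid}(a), the leaf $\ell$ crosses a leaf of $\wt\cL'$. The latter is a limit of leaves of $\wt\cE_k$, and for large $k$ these cross both $\ell_k$ and $m_k$. This contradicts \eqref{nocross}.
\end{proof}

\begin{proposition}\label{distance}
{\rm (a)} If $c_k$ is a meridian of $V_{\cD_k}$, then $c_k\to\cL$. If $c_k$ is a meridian of $V_{\cE_k}$, then $c_k\to\cL'$.

{\rm (b)} The distance $d(V_{\cD_k},V_{\cE_k})$ tends to infinity.
\end{proposition}

\begin{proof}
(a) By Remark \ref{meridian}, a meridian $c_k$ of $V_{\cD_k}$ either belongs to $\cD_k$ or contains a wave, and the lengths of these waves tend to infinity by Lemma \ref{long}. In both cases Lemma \ref{rigid}(c) applies with $\cL_k=\cD_k$. The second statement is symmetric.

(b) Otherwise the distance equals some fixed $r$ along a subsequence. Let $c_k^0,\dots,c_k^r$ be curves that realize it. By (a) we have $c_k^0\to\cL$. Since $c_k^{j+1}$ does not cross $c_k^j$, applying Lemma \ref{rigid}(c) $r$ times gives $c_k^r\to\cL$. But $c_k^r\to\cL'$ by (a), a contradiction.
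\end{proof}

\section{Density of $SNOW$}\label{density}

\begin{definition}\label{balanced}
A point $\lambda\in\PML$ is {\it balanced} for a complete decomposing system $\cD$ if $i(\lambda,D)<2\,i(\lambda,D')$ for all $D,D'\in\cD$.
\end{definition}

This is an open condition on $\lambda$, and it implies that $i(\lambda,D)>0$ for all $D\in\cD$.

\begin{lemma}\label{balance}
{\rm (a)} A system of disjoint curves $\cE$ which is balanced for $\cD$ has no wave with respect to $\cD$.

{\rm (b)} Every curve $a$ is balanced for some complete decomposing system.
\end{lemma}

\begin{proof}
(a) Suppose that $\cE$ has a wave in a pair-of-pants $P$. Let $\partial_1,\partial_2,\partial_3$ be the components of $\partial P$, with the wave based at $\partial_1$, and let $D_1,D_2,D_3$ be the corresponding (not necessarily distinct) curves of $\cD$. The wave cuts $P$ into two annuli, one containing $\partial_2$ and the other $\partial_3$. Hence every arc of $\cE$ in $P$ that starts on $\partial_2$ or $\partial_3$ ends on $\partial_1$. Thus $i(\cE,D_1)\geq i(\cE,D_2)+i(\cE,D_3)$, and $\cE$ is not balanced.

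(b) Fix any $\cD$. In each of its pairs-of-pants draw three disjoint arcs, one joining each pair of boundary components, and match up the ends across the curves of $\cD$. The resulting multicurve meets each $D\in\cD$ twice and forms no bigon with it. So the open set of points balanced for $\cD$ is non-empty. By \ref{measured}(c) it contains $\phi(a)$ for some mapping class $\phi$. Then $a$ is balanced for $\phi^{-1}(\cD)$.
\end{proof}

\begin{proposition}\label{dense}
The set $SNOW(\Sigma)$ is dense in $\PML^2$.
\end{proposition}

\begin{proof}
The condition $i>0$ defines an open subset of $\PML^2$, which is dense by Lemma \ref{full}. So it is enough to approximate a pair of curves $(a,b)$ with $i(a,b)>0$. Choose $\cD$ for which $a$ is balanced and $\cE$ for which $b$ is balanced, and put
\[
\cD_k=T_a^k\cD,\qquad \cE_k=T_b^k\cE .
\]
By \eqref{twist}, $i(\cD_k,c)/k$ tends to $i(\cD,a)\,i(a,c)$ for every curve $c$. So $\cD_k$ converges to $a$ in $\PML$, and likewise $\cE_k$ converges to $b$.

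Applying \eqref{twist} twice, we get for each $D\in\cD$
\begin{align*}
i(T_a^kD,\cE_k)&=k\,i(D,a)\,i(a,\cE_k)+O(k)\\
&=k^2\,i(D,a)\,i(a,b)\,i(b,\cE)+O(k).
\end{align*}
The factor $i(a,b)\,i(b,\cE)$ is positive and does not depend on $D$. Since $a$ is balanced for $\cD$, it follows that $\cE_k$ is balanced for $\cD_k$ when $k$ is large. By symmetry, $\cD_k$ is then also balanced for $\cE_k$. Lemma \ref{balance}(a) shows that $(\cD_k,\cE_k)\in SNOW(\Sigma)$ for all large $k$.
\end{proof}

\section{Generic subsets of $SNOW(\Sigma)$}

\begin{theorem}\label{main}
Let $n\geq 1$. Then $SNOW_{n-1}(\Sigma)$ is dense in $\PML^2$, and the closure of $SNOW(\Sigma)\smallsetminus SNOW_{n-1}(\Sigma)$ has measure zero. In particular, $SNOW_{n-1}(\Sigma)$ is generic in $SNOW(\Sigma)$.
\end{theorem}

\begin{proof}
Suppose that pairs $(\cD_k,\cE_k)\in SNOW(\Sigma)$ converge in $\PML^2$ to a point $(\lambda,\lambda')\in G$. Then $|\lambda|\neq|\lambda'|$, and Lemma \ref{rigid}(b) gives $\cD_k\to|\lambda|$ and $\cE_k\to|\lambda'|$. By Proposition \ref{distance}(b), all but finitely many of these pairs lie in $SNOW_{n-1}(\Sigma)$.

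Hence $G$ is disjoint from the closure of $SNOW(\Sigma)\smallsetminus SNOW_{n-1}(\Sigma)$. By Proposition \ref{dense}, it is therefore contained in the closure of $SNOW_{n-1}(\Sigma)$. Both claims follow, since $G$ has full measure (Lemma \ref{full}).
\end{proof}

\section{Generic Heegaard splittings}

A {\it marked splitting} is an ordered pair $(V,W)$ of handlebodies with boundary $\Sigma$, where handlebodies with the same meridians are identified. Let $\cH^g$ be the set of marked splittings of the form $(V_\cD,V_\cE)$ with $(\cD,\cE)\in SNOW(\Sigma)$. By \cite[Lemma 1.3]{He}, it contains every irreducible marked splitting. Let $\cH^g_n\subset\cH^g$ consist of the splittings of distance at least $n$, and let $\sigma\colon\cH^g\to SNOW(\Sigma)$ be any map that assigns to each splitting one of its diagrams.

\begin{corollary}\label{splittings}
For all $n\geq 0$, the set $\sigma(\cH^g_n)$ is generic in $\sigma(\cH^g)$. The same holds if only irreducible splittings are admitted.
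\end{corollary}

\begin{proof}
The set $\sigma(\cH^g)\smallsetminus\sigma(\cH^g_n)$ lies in $SNOW(\Sigma)\smallsetminus SNOW_n(\Sigma)$, so its closure has measure zero. Splittings of positive distance are irreducible. For both statements it therefore suffices to show that $\sigma(\cH^g_n)$ is dense in $\PML^2$ for every $n$.

Here we use one further fact: almost every point of $\PML$ is {\it uniquely ergodic}, that is, determined by its support \cite{Mas}. So it is enough to approximate a pair $(\lambda,\lambda')\in G$ of such points. By Proposition \ref{dense} it is a limit of pairs $(\cD_k,\cE_k)\in SNOW(\Sigma)$. Put $(\cD_k',\cE_k')=\sigma(V_{\cD_k},V_{\cE_k})$. As in the proof of Theorem \ref{main}, these pairs lie in $\sigma(\cH^g_n)$ for large $k$.

The curves of $\cD_k'$ are meridians of $V_{\cD_k}$, so $\cD_k'\to|\lambda|$ by Proposition \ref{distance}(a). By \ref{measured}(b), every accumulation point of the $\cD_k'$ in $\PML$ is supported in $|\lambda|$, and hence equals $\lambda$. In the same way $\cE_k'$ converges to $\lambda'$ in $\PML$.
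\end{proof}

\begin{thebibliography}{MMS}

\bibitem[AS]{AS} A. Abrams and S. Schleimer, {\it Distances of Heegaard splittings}, Geom. Topol. {\bf 9} (2005), 95--119.

\bibitem[CB]{CB} A. Casson and S. Bleiler, {\it Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[DT]{DT} N. Dunfield and W. Thurston, {\it Finite covers of random 3-manifolds}, Invent. Math. {\bf 166} (2006), 457--521.

\bibitem[FM]{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\it Thurston's work on surfaces}, Princeton University Press, 2012.

\bibitem[He]{He} J. Hempel, {\it 3-manifolds as viewed from the curve complex}, Topology {\bf 40} (2001), 631--657.

\bibitem[Ko]{Ko} T. Kobayashi, {\it Heights of simple loops and pseudo-Anosov homeomorphisms}, Contemp. Math. {\bf 78} (1988), 327--338.

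\bibitem[LM1]{LM1} M. Lustig and Y. Moriah, {\it High distance Heegaard splittings via fat train tracks}, arXiv:0706.0599.

\bibitem[LM2]{LM2} M. Lustig and Y. Moriah, {\it Horizontal Dehn surgery and genericity in the curve complex}, arXiv:0711.4492.

\bibitem[LM3]{LM3} M. Lustig and Y. Moriah, {\it Are large distance Heegaard splittings generic?}, arXiv:1002.4292. Journal version, with an appendix by V. Gadre: J. Reine Angew. Math. {\bf 670} (2012), 93--119.

\bibitem[Mah]{Mah} J. Maher, {\it Random Heegaard splittings}, J. Topol. {\bf 3} (2010), 997--1025.

\bibitem[Mas]{Mas} H. Masur, {\it Interval exchange transformations and measured foliations}, Ann. of Math. {\bf 115} (1982), 169--200.

\bibitem[MMS]{MMS} Y. Minsky, Y. Moriah and S. Schleimer, {\it High distance knots}, Algebr. Geom. Topol. {\bf 7} (2007), 1471--1483.

\bibitem[PH]{PH} R. Penner with J. Harer, {\it Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton University Press, 1992.

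\bibitem[Th]{Th} W. Thurston, {\it The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
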